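\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\B}{\mathscr B}
\newcommand{\HH}{\mathscr H}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ct}{ct}

\begin{document}
\title{Representation type of quantized walled Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we decide whether the quantized walled Brauer algebra $\B_{r,s}$ over an algebraically closed field is of finite, tame or wild representation type, for all $r,s$ and all parameters with quantum characteristic $e\neq2$. In particular, we obtain the representation type of all walled Brauer algebras in characteristic different from $2$. The main tools are Gram determinants over a two-dimensional deformation ring.
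\end{abstract}
\maketitle

\section{Introduction}

Kosuda and Murakami \cite{KM} described the centralizer of $\mathbf U_q(\mathfrak{gl}_N)$ on mixed tensor space by a $q$-analog of the walled Brauer algebra. Its two-parameter version $\B_{r,s}$ is due to Leduc \cite{Le}, and it is cellular \cite{En,RS1} in the sense of \cite{GL}. Semisimplicity criteria were given in \cite{CDDM,RS1,AST}. Let $e$ be the quantum characteristic. For $e>\max\{r,s\}$, the blocks were classified in \cite{CDDM} in the classical case and in \cite{SS} in the quantum case. Over $\mathbb C$, the decomposition numbers are known \cite{CD,BS,RS2,Br}.

By Drozd's theorem \cite{Dr}, a finite dimensional algebra over an algebraically closed field is of finite, tame or wild type. (In this paper, ``tame'' excludes finite type.) The type has been determined for Schur algebras \cite{DEMN} and for Hecke algebras of classical type \cite{EN,Ar}. In particular, Erdmann and Nakano \cite{EN} settled the case $s=0$. To our knowledge, the problem was open for non-semisimple $\B_{r,s}$ with $r,s\geq1$ and integral parameter, even for walled Brauer algebras over $\mathbb C$.

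In this paper, we solve this problem for all $e\geq 3$, including $e=\infty$ (Theorem~\ref{main}). We do not treat $e=2$. For example, the complex walled Brauer algebra with a nonzero integer parameter $d$ is of finite type if $\min\{r,s\}=1$ or $r+s<2|d|+4$. It is wild if $\min\{r,s\}\geq3$ and $r+s\geq2|d|+6$, and it is tame otherwise. At roots of unity, the answer need not be monotone in $r$. If the loop parameter is zero and $4\leq e<\infty$, then $\B_{r,1}$ is of finite, wild, tame, tame and wild type for $r=e,e+1,e+2,e+3,e+4$, respectively.

The first difficulty is that the decomposition numbers in positive characteristic are not known in general. So we deform $\B_{r,s}$ over a two-dimensional regular local ring and factorize the Gram determinants of weight spaces of cell modules. Bounding multiplicities by orders of Gram determinants goes back to Jantzen and Schaper (cf.\ \cite{JM}), and arguing in codimension one is familiar from \cite{AJS}. Here these methods give generators and relations for most of the blocks that we need. The second difficulty is to prove tameness. For this we use clans \cite{NR,Bo,CB} and the Tits form criterion of \cite{BPS}.

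The paper is arranged as follows. Section~2 contains the basic facts on $\B_{r,s}$ and its deformation. In section~3, we use Gram determinants to identify certain blocks with algebras attached to rooted trees. Criteria for wildness are given in section~4, and the classification is proved in section~5. The proofs of Lemma~\ref{trees}(c) and Lemma~\ref{ends} are postponed to the last section.

\section{The quantized walled Brauer algebras}

Consider a commutative ring with elements $v,\delta$ such that $v$ and $Q:=1+(v-1)\delta$ are invertible. We always assume that either $v=1$ or $v-1$ is invertible. Put $[k]=1+v+\dots+v^{k-1}$ and $[-k]=-v^{-k}[k]$ for $k\geq 0$. Let $\HH_r$ be the Hecke algebra of $\mathfrak S_r$, with quadratic relations $(T_i-v)(T_i+1)=0$. Let $\HH_{r,s}=\HH_r\otimes\HH_s$, and write $T_j^*$ for the generators of the second factor.

\begin{Defn}\cite{Le}
For $r,s\geq1$, the algebra $\B_{r,s}$ is generated by $\HH_{r,s}$ and an element $E$, which commutes with $T_i$ for $i\neq r-1$ and with $T^*_j$ for $j\neq1$, subject to
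\begin{gather*}
E^2=\delta E,\qquad ET_{r-1}E=QE=ET_1^*E,\\
ET_{r-1}^{-1}T_1^*E(T_{r-1}-T_1^*)=0=(T_{r-1}-T_1^*)ET_{r-1}^{-1}T_1^*E.
\end{gather*}
\end{Defn}

For $v=1$, this is the walled Brauer algebra. If $v=q^2\neq1$ and $Q=\rho^2$, then $q^{-1}T_i$, $q^{-1}T_j^*$ and $q\rho^{-1}E$ are the usual generators of $\B_{r,s}(\rho,q)$. Adjoining $q$ and $\rho$ is faithfully flat, and the cellular basis in \cite{RS1} is defined without them up to unit factors. So the cellular structure is available over our ring.

From now on, $\kappa$ is an algebraically closed field and $\B=\B_{r,s}$ is defined over $\kappa$. Let $e$ be the least positive integer with $[e]=0$, and $e=\infty$ if there is none. \emph{We assume that $e\geq3$.} Since $\B_{r,s}\cong\B_{s,r}$, we assume $r\geq s$, and we put $n=r+s$.

We call $\delta$ \emph{integral} if $\delta=[d]$ for some $d\in\mathbb Z$. Replacing the generators by $-v^{-1}T_i$, $-v^{-1}T_j^*$, $-vE$ changes $(v,d)$ into $(v^{-1},-d)$. So, in the integral case, \emph{we assume $0\leq d\leq e/2$.} An integer $c\equiv d \pmod e$ is called a \emph{lift}. If $e=\infty$, the only lift is $d$.

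The cell modules $\Delta(\lambda)$ are indexed by the bipartitions $\lambda=(\lambda^L,\lambda^R)$ of $(r-f,s-f)$, $0\leq f\leq s$. We call $f$ the \emph{layer} of $\lambda$, and put $|\lambda|=|\lambda^L|+|\lambda^R|$. A one-row partition labels the representation $T_i\mapsto v$, and the node $x=(i,j)$ has content $\ct(x)=j-i$. We call $\lambda$ a \emph{core} if both components are $e$-cores. Let $D^\lambda$ be the quotient of $\Delta(\lambda)$ by the radical of its form. We use the following facts from \cite{CDDM,BS,RS1,RS2}.

\begin{itemize}
\item[(P1)] Let $J_f$ be the cell ideal of the layers $\geq f$. Then $\B=\HH_{r,s}\oplus J_1$, and $J_f/J_{f+1}$ is an inflation of $\HH_{r-f,s-f}$. Unless $\delta=0$ and $f=r=s$, the ideal $J_f$ is generated by an idempotent whose corner in $\B/J_{f+1}$ is $\HH_{r-f,s-f}$. So the simple modules of layer $f$ correspond to those of $\HH_{r-f,s-f}$. They occur in the cell modules of layer $f$ as they do in the Specht modules, and they do not occur in cell modules of layer $<f$.
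\item[(P2)] If $\mu$ has layer $1$, then the restriction of $\Delta(\mu)$ to $\HH_{r,s}$ is induced from the Specht module $S^\mu$ of $\HH_{r-1,s-1}$.
\item[(P3)] There is a central element $z$ which acts on $\Delta(\lambda)$ as
\[z(\lambda)=\sum_{x\in\lambda^R}\bigl(v^{\ct(x)}\delta+[\ct(x)]\bigr)-\sum_{x\in\lambda^L}[-\ct(x)].\]
Up to normalization, it is the sum of the Jucys--Murphy elements.
\item[(P4)] Over a field in which $\delta$ is not integral, the Jucys--Murphy eigenvalues separate the layers. The algebra is then Morita equivalent to $\prod_f\HH_{r-f,s-f}$, and cell modules correspond to Specht modules.
\end{itemize}

For $c\in\mathbb Z$, put $I_\wedge=\{\lambda^L_i-i+1\mid i\geq1\}$ and $I_\vee=\{j-\lambda^R_j-c\mid j\geq1\}$. Label an integer by $\wedge,\vee,\times$ or $\circ$ according as it lies only in $I_\wedge$, only in $I_\vee$, in both, or in neither. This gives the \emph{$c$-word} of $\lambda$. It begins with infinitely many $\wedge$'s and ends with infinitely many $\vee$'s, and the numbers $k_\times,k_\circ$ of the other letters satisfy $k_\times-k_\circ=c$. Up to a shift, every such word comes from a unique bipartition. Counting pairs of letters, we have
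\begin{equation}\label{size}
\begin{aligned}
|\lambda^L|&=\#\{\text{a $\vee$ or $\circ$ to the left of a $\wedge$ or $\times$}\},\\
|\lambda^R|&=\#\{\text{a $\vee$ or $\times$ to the left of a $\wedge$ or $\circ$}\}.
\end{aligned}
\end{equation}
Regard $\vee$ and $\wedge$ as opening and closing brackets. The matched pairs are called \emph{caps}, and a cap is \emph{reversed} by exchanging its two letters.

\begin{Theorem}\label{caps}\cite{CD,BS,RS2,Br}
Suppose that the ground field has characteristic zero, that $v$ is $1$ or transcendental over $\mathbb Q$, and that $\delta=[c]$. Then the multiplicity $d^c_{\mu\lambda}$ of the simple module $L^c(\lambda)$ in $\Delta(\mu)$ is $1$ if the $c$-word of $\mu$ is obtained from that of $\lambda$ by reversing a set of caps. Otherwise it is $0$.
\end{Theorem}

Write $\lambda\to_c\mu$ if exactly one cap is reversed. Transposing all partitions changes $\to_c$ into $\to_{-c}$. Let $w(\lambda)=\lambda^L_1+\lambda^R_1$, and let $\ell(\lambda)$ be the total number of rows of $\lambda^L$ and $\lambda^R$. Then
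\begin{equation}\label{hook}
|\lambda|\geq\ell(\lambda)+w(\lambda)-2,
\end{equation}
and the inequality is strict if a component is empty.

\begin{Lemma}\label{edge}
Suppose $\lambda\to_c\mu$ and $|\lambda|-|\mu|=2h$.
\begin{enumerate}
\item We have $\mu\subseteq\lambda$, and $\lambda^L/\mu^L$, $\lambda^R/\mu^R$ are rim hooks of length $h$. Their nodes can be paired so that the two contents in each pair have sum $-c$.
\item We have $1-c-w(\mu)\leq h\leq w(\lambda)+c-1$ and $1+c-\ell(\mu)\leq h\leq\ell(\lambda)-c-1$.
\end{enumerate}
Conversely, if $\lambda$ is obtained by adding one node to each component of $\mu$, and the two contents have sum $-c$, then $\lambda\to_c\mu$.
\end{Lemma}

\begin{proof}
Let the cap join $a<b$. In passing from $\mu$ to $\lambda$, an element of $I_\wedge$ moves from $a$ to $b$, and an element of $I_\vee$ moves from $b$ to $a$. This gives (a), with $h=b-a$, and also the converse. For (b), note that for any bipartition $\nu$ we have $\max I_\wedge-\min I_\vee=w(\nu)+c-1$ and $\max(\mathbb Z\setminus I_\vee)-\min(\mathbb Z\setminus I_\wedge)=\ell(\nu)-c-1$.
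\end{proof}

After deleting the letters $\times$ and $\circ$, the $c$-word of $\lambda$ becomes the boundary word of a partition $\tau$, whose nodes are the pairs consisting of a $\vee$ and a later $\wedge$. Fix the positions of all $\times$'s and $\circ$'s, and write $\lambda=\lambda[\tau]$. For $\tau=(1),(2),(1,1),(2,1)$, the words differ only in four places, where they read
\begin{equation}\label{four}
{\wedge}{\vee}{\wedge}{\vee},\qquad {\wedge}{\vee}{\vee}{\wedge},\qquad {\vee}{\wedge}{\wedge}{\vee},\qquad {\vee}{\wedge}{\vee}{\wedge}.
\end{equation}

\begin{Lemma}\label{shape}
We have $|\tau|\leq|\lambda[\tau]^R|$, and adding a node to $\tau$ increases $|\lambda[\tau]|$ by at least $2$. The word has exactly one cap if and only if $\tau$ is a nonempty row or column. Reversing this cap removes one node from $\tau$. Moreover,
\begin{equation}\label{branch}
|\lambda[(2)]|+|\lambda[(1,1)]|\geq8+4(k_\times+k_\circ)+2k_\times k_\circ.
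\end{equation}
\end{Lemma}

\begin{proof}
Each removable node of $\tau$ gives a cap, and an $a\times b$ rectangle gives $\min\{a,b\}$ caps. The rest follows from \eqref{size}. For \eqref{branch}, note that each of the four places carries $\vee$ in one of the two words and $\wedge$ in the other. So each $\times$ or $\circ$ contributes at least $4$ to the sum.
\end{proof}

Suppose that $\delta$ is integral. Let $\mathcal O$ be the ring of Witt vectors of $\kappa$ if $\operatorname{char}\kappa>0$, and $\mathcal O=\kappa[[x]]$ otherwise. Let $\varpi$ be a uniformizer. We lift $v$ to $\mathcal O$, taking the lift to be $1$ if $v=1$ and transcendental over $\mathbb Q$ otherwise. If $e<\infty$, we can and do choose it so that $[e]$ is a uniformizer. Put $R=\mathcal O[[t]]$, with maximal ideal $\m$, and let $\B_R$ be the algebra over $R$ with loop parameter $[d]+t$. For a lift $c$, the element
\[\pi_c=[d]+t-[c]\]
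lies in $\m\setminus\m^2$, and Theorem~\ref{caps} applies over the residue field of the prime $(\pi_c)$. At every other prime of height at most one, (P4) applies. Except at $(\varpi)$, it shows that the algebra is split semisimple there.

\begin{Defn}
Let $\Gamma$ be the following graph on the labels of the cell modules. There is a \emph{$c$-edge} from $\lambda$ to $\mu$ whenever $\lambda\to_c\mu$ for a lift $c$. In addition, two vertices of layer $f$ are joined if they lie in the same block of $\HH_{r-f,s-f}$.
\end{Defn}

\begin{Lemma}\label{comp}
Each connected component of $\Gamma$ is a union of blocks of $\B_R$, and hence of $\B$.
\end{Lemma}

\begin{proof}
A set of caps can be reversed one at a time, starting with the outer ones. So a component is a union of blocks at every prime of height one. The corresponding central idempotent over the fraction field is therefore integral at all these primes. Since $R$ is normal, it lies in $\B_R$.
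\end{proof}

Let $D$ be a simple $\B$-module. Lift a primitive idempotent for $D$ to $\eps\in\B_R$. Put $m_\mu=[\Delta(\mu):D]$, which is the rank of $\eps\Delta_R(\mu)$, and $m^c_\nu=\dim\eps L^c(\nu)$. For every lift $c$,
\begin{equation}\label{mult}
m_\mu=\sum_\nu d^c_{\mu\nu}m^c_\nu.
\end{equation}

\begin{Lemma}\label{occur}
\begin{enumerate}
\item Suppose that $D$ has the same layer as $\lambda$ and occurs in $\Delta(\lambda)$. If $d^c_{\mu\lambda}\neq0$ for a lift $c$, then $D$ occurs in $\Delta(\mu)$.
\item Suppose that $D$ has layer $0$ and occurs in $\Delta(\beta)$, where $\beta$ has layer $1$ and $\beta\to_c\gamma$ for a lift $c$. If $D$ occurs in no $\Delta(\alpha)$ with $\alpha\to_c\beta$, then $D$ occurs in $\Delta(\gamma)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (P1) and \eqref{mult}, we have $m^c_\lambda\neq0$ in (a) and $m^c_\beta\neq0$ in (b). Now use \eqref{mult} again.
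\end{proof}

\section{Gram determinants and tree algebras}

In this section, $\delta$ is integral. We keep the notation of \eqref{mult}.

\begin{Lemma}\label{gram}
Suppose that $\mu$ is a core and $D\not\cong D^\mu$. Let $G_\mu$ be the determinant of the map $\eps\Delta_R(\mu)\to\eps\Delta_R(\mu)^*$ given by the invariant form. Then $G_\mu\in\m^{m_\mu}$, and $G_\mu$ is a unit times a product of elements $\pi_c$. Moreover, $\pi_c$ divides $G_\mu$ if and only if $\sum_{\nu\neq\mu}d^c_{\mu\nu}m^c_\nu>0$.
\end{Lemma}

\begin{proof}
The map vanishes modulo $\m$, since $\eps D^\mu=0$. As $\mu$ is a core, (P4) shows that the form is non-degenerate at every prime of height one other than the $(\pi_c)$. At $(\pi_c)$, the sum in the statement is the corank of the map.
\end{proof}

This recovers the following fact from \cite{CDDM} and \cite[Proposition~5.5]{SS}.

\begin{Cor}\label{contain}
If $r<e$ and $D^\lambda$ occurs in $\Delta(\mu)$, then $\mu\subseteq\lambda$.
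\end{Cor}

\begin{proof}
If $\mu\neq\lambda$, then $G_\mu$ is not a unit. So $m_\nu\neq0$ for some $\nu\supsetneq\mu$, and we use induction.
\end{proof}

\begin{Defn}\label{AT}
Let $T$ be a finite rooted tree. The algebra $A(T)$ is generated by orthogonal idempotents $\eps_\lambda$, $\lambda\in T$, with sum $1$, and by arrows $x_\lambda=\eps_\lambda x_\lambda\eps_\mu$ and $y_\lambda=\eps_\mu y_\lambda\eps_\lambda$ for each vertex $\lambda$ with parent $\mu$. The relations are
\[x_\lambda x_\mu=0=y_\mu y_\lambda,\qquad y_\lambda x_\lambda+x_\mu y_\mu=0,\]
where $x_\mu=y_\mu=0$ if $\mu$ is the root.
\end{Defn}

The relations show that $A(T)$ is spanned by the elements $\eps_\lambda$, $x_\lambda$, $y_\lambda$ and $x_\lambda y_\nu$, where $\lambda$ and $\nu$ have the same parent. It is straightforward to check that they form a basis.

We call a component of $\Gamma$ \emph{good} if all its vertices are cores, each vertex is the source of at most one edge, and $\lambda\to_c\mu\to_{c'}\nu$ implies $c=c'$. A good component is a rooted tree, whose edges point from child to parent.

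\begin{Prop}\label{good}
A good component $T$ is a block of $\B$, and this block is Morita equivalent to $A(T)$. If $\delta=0$ and the root is $(\emptyset,\emptyset)$, then $A(T)$ has to be replaced by its corner at the other vertices.
\end{Prop}

\begin{proof}
Let $D=D^\lambda$ with $\lambda\in T$. We claim that $m_\mu=1$ if $\mu$ is $\lambda$ or its parent, and $m_\mu=0$ otherwise. By (P1) and Lemma~\ref{comp}, this holds if $|\mu|\geq|\lambda|$ or $\mu\notin T$. Let $\mu$ be a counterexample with $|\mu|$ maximal. Thanks to Lemma~\ref{occur}(a), we have $m_\mu>0$.

For $|\nu|>|\mu|$, the numbers $m^c_\nu$ are determined by \eqref{mult}. If $\lambda$ is the source of a $c$-edge, then $m^c_\lambda=1$ and the others vanish. For any other lift $c$, neither $\lambda$ nor its parent has a cap, and $m^c_\nu=m_\nu$. By Lemma~\ref{gram}, $\pi_c$ divides $G_\mu$ only if $\lambda\to_c\mu$. Since $G_\mu\in\m$, the vertex $\mu$ is the parent of $\lambda$, and $G_\mu$ is a unit times $\pi_c^l$ for some $l\geq1$.

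We show that $l=1$. Over the completion $R'$ of $R$ at $(\pi_c)$, write $\eps=\eps'+\eps''$, where $\eps'$ is a primitive idempotent for $L^c(\lambda)$. The form is unimodular on the $\eps''$-part of $\Delta(\mu)$. The algebra $\eps'\B_{R'}\eps'$ has two cell quotients of rank one, which belong to $\lambda$ and $\mu$. Hence its elements that kill $\Delta(\lambda)$ are the multiples of a single cell basis element. That element acts on $\eps'\Delta(\mu)$ as a unit times $\pi_c^l$. Applying this to $\eps'(z-z(\lambda))$, we see that $\pi_c^l$ divides $z(\lambda)-z(\mu)$. By (P3) and Lemma~\ref{edge}(a),
\[z(\lambda)-z(\mu)=v^{a}[h]\,\pi_c\]
for some $a\in\mathbb Z$, and $[h]$ is a unit in $R'$. So $l=1$. Then $G_\mu\notin\m^2$, forcing $m_\mu=1$. This contradiction proves the claim.

The same argument shows that $G_\mu$ is a unit times $\pi_c$ whenever $\lambda\to_c\mu$ in $T$. Now reduce modulo $\varpi$, and consider the basic algebra of the block over $\kappa[[t]]$. It acts faithfully on the sum of the cell modules, by (P4). If $\mu$ is the parent of $\lambda$, then $\Delta(\mu)$ is the only cell module that contains both $D^\lambda$ and $D^\mu$. So the corresponding cell basis elements $x_\lambda,y_\lambda$ act as zero on all other cell modules. After rescaling, $x_\lambda y_\lambda$ acts as $t$ on $\eps_\lambda\Delta(\mu)$, and $y_\lambda x_\lambda$ acts as $t$ on $\eps_\mu\Delta(\mu)$. Comparing actions, we get
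\[x_\lambda x_\mu=0=y_\mu y_\lambda,\qquad y_\lambda x_\lambda+x_\mu y_\mu=t\eps_\mu.\]
The elements $\eps_\mu,x_\lambda,y_\lambda,x_\lambda y_\nu$, with $\lambda,\nu$ children of $\mu$, give a basis of the cell quotient for $\mu$. Setting $t=0$ yields $A(T)$. In the exceptional case, the root has no simple module. The cell basis elements for the root then act as the $x_\lambda y_\nu$ would, and we obtain the stated corner.
\end{proof}

Let $T_0$ and $T_1$ be the following trees with root $0$:
\[T_0:\ 1\to0,\ 2\to1,\ 3\to1,\ 4\to2;\qquad\quad T_1:\ 1\to0,\ 2\to1,\ 3\to1,\ 4\to0.\]
Subtrees are always assumed to contain the root. A tree \emph{branches} if some vertex has at least two children.

Recall that quotients and corners of an algebra of finite (resp., non-wild) type are again of finite (resp., non-wild) type. An algebra is of infinite type if its separated quiver contains a Euclidean diagram. It is wild if a connected component of the separated quiver contains one properly.

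\begin{Lemma}\label{trees}
\begin{enumerate}
\item If $T$ does not branch, then $A(T)$ is of finite type.
\item If $T$ branches, then the corner of $A(T)$ at the non-root vertices is of infinite type.
\item If $T$ is a subtree of $T_0$ or $T_1$, then $A(T)$ is not wild.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a), $A(T)$ is a quotient of the Brauer tree algebra of a line. In (b), the corner at two children of one vertex has radical square zero, and its separated quiver is a $4$-cycle. We prove (c) in section~\ref{app1}.
\end{proof}

\section{Criteria for wildness}

We call a local algebra \emph{monogenic} if it is a quotient of $\kappa[x]$. The ideals of such an algebra form a chain.

\begin{Lemma}\label{local}
Let $\eps,\varphi$ be non-conjugate primitive idempotents of a finite dimensional algebra $A$. If $\eps A\eps$ is not monogenic, then $A$ is of infinite type. If $\eps A\varphi\neq0$ and $\eps A\eps/\eps A\varphi A\eps$ is not monogenic, then $A$ is wild.
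\end{Lemma}

\begin{proof}
In the first case, the quiver of $\eps A\eps$ has two loops. In the second case, the quiver of the corner at $\eps$ and $\varphi$ has two loops at $\eps$ and an arrow between the two vertices.
\end{proof}

\begin{Lemma}\label{mono}
Suppose $\delta\neq0$, $r'\leq r$ and $s'\leq s$. If $\B_{r',s'}$ is of infinite (resp., wild) type, then so is $\B_{r,s}$.
\end{Lemma}

\begin{proof}
In terms of tangles, close up the additional strands and divide by a power of $\delta$. This splits the inclusion $\B_{r',s'}\subseteq\B_{r,s}$ as a map of $\B_{r',s'}$-bimodules. A subalgebra with this property inherits finite type and non-wild type \cite{BD}.
\end{proof}

In the next two results, $\delta$ is integral.

\begin{Prop}\label{diamond}
Suppose $r<e$. Let $\alpha,\beta$ be incomparable under inclusion, and let $\gamma\neq(\emptyset,\emptyset)$ be contained in both. If a simple module $D$ occurs in $\Delta(\alpha)$, $\Delta(\beta)$ and $\Delta(\gamma)$, then $\B$ is wild.
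\end{Prop}

\begin{proof}
If $\delta=0$ and $r=s$, replace $\B$ by $\B/J_r$. Then $\B$ is quasi-hereditary, and by Corollary~\ref{contain} we may use inclusion to order the weights. Let $\Sigma$ be a set of weights that is closed under passing to smaller bipartitions. Its primitive idempotents generate an ideal $I_\Sigma$ with $\dim\eps I_\Sigma\eps=\sum_{\nu\in\Sigma}m_\nu^2$.

Take $\Sigma_1=\{\nu\mid\nu\subseteq\alpha\}$, $\Sigma_2=\{\nu\mid\nu\subseteq\beta\}$ and $\Sigma=\Sigma_1\cap\Sigma_2$. Counting dimensions shows that $I_{\Sigma_1}$ and $I_{\Sigma_2}$ give two nonzero ideals of $\eps\B\eps/\eps I_\Sigma\eps$ with zero intersection. So this algebra is not monogenic. Apply Lemma~\ref{local}, with $\varphi\in I_\Sigma$ the idempotent of $D^\gamma$.
\end{proof}

\begin{Prop}\label{separate}
Suppose that $\alpha$ has layer $0$, that $\beta\not\subseteq\alpha$ has layer $1$, and that $D$ occurs in both $\Delta(\alpha)$ and $\Delta(\beta)$. Then $\B$ is of infinite type. Suppose further that a simple module $D'$ occurs together with $D$ in some cell module, and that one of the following holds:
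\begin{enumerate}
\item $D'$ occurs in neither $\Delta(\alpha)$ nor $\Delta(\beta)$;
\item $\beta$ is a core, $D'$ has layer $0$, and no cell module of layer $0$ contains both $D$ and $D'$.
\end{enumerate}
Then $\B$ is wild.
\end{Prop}

\begin{proof}
Let $C$ be the image of $\eps\B_R\eps$ in $\End_R(\eps\Delta_R(\alpha))\times\End_R(\eps\Delta_R(\beta))$. Suppose that $C/\m C$ is monogenic. By Nakayama's lemma, $C=R[u]$ for some $u$. Over the fraction field, $C$ spans the whole product, so both modules have rank one. Let $u_\alpha,u_\beta\in R$ be the two eigenvalues of $u$. Since $\eps\B\eps$ is local, $u_\alpha-u_\beta$ lies in $\m$, and hence in a prime of height one. Over the residue field of this prime, $\Delta(\alpha)$ and $\Delta(\beta)$ have a common composition factor. By (P4), the prime is some $(\pi_c)$. Then $\Delta(\alpha)=L^c(\alpha)$, and Theorem~\ref{caps} gives $\beta\subseteq\alpha$, a contradiction. So $C/\m C$ is not monogenic, and $\B$ is of infinite type.

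Let $\varphi\in\B_R$ be a primitive idempotent for $D'$. Then $\eps\B\varphi\neq0$. By Lemma~\ref{local}, it suffices to show that $\eps\B_R\varphi\B_R\eps$ maps into $\m C$. In case (a), it maps to zero. In case (b), both $\eps\B_R\varphi$ and $\varphi\B_R\eps$ lie in $J_1$, which kills $\Delta_R(\alpha)$. As $\beta$ is a core, $J_1/J_2$ acts on $\Delta_R(\beta)$ through its direct summand $\Delta_R(\beta)\otimes\Delta_R(\beta)$. The products in question have the form
\[(x\otimes y)(x'\otimes y')=\langle y,x'\rangle\,x\otimes y',\qquad x'\in\varphi\Delta_R(\beta).\]
Since $\varphi D^\beta=0$, we have $\langle y,x'\rangle\in\m$.
\end{proof}

\section{The representation type}

Until Theorem~\ref{main}, we assume that $\delta$ is integral. Define
\begin{equation}\label{n0}
n_0=\begin{cases}
\min\{2d+4,e\},&\text{if } d\geq2,\\
6,&\text{if } d=1,\\
4,&\text{if $d=0$ and $r=s$,}\\
9,&\text{if $d=0$ and $r\neq s$.}
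\end{cases}
\end{equation}

\begin{Prop}\label{upper}
Suppose that $r<e$, and that $s\leq2$ or $n\leq n_0+1$. Then every component of $\Gamma$ is good, and a component which branches is a subtree of $T_0$ or $T_1$. If $s=1$ or $n<n_0$, then no component branches.
\end{Prop}

\begin{proof}
All vertices are cores. We first consider the edges for a single lift $c$. We have $|k_\times-k_\circ|=|c|\geq d$. If $c=0$ and $r\neq s$, then $k_\times=k_\circ\geq1$ by \eqref{size}. If $c\neq d=0$, then $|c|\geq3$. So the right hand side of \eqref{branch} is always at least $2n_0$.

Now apply Lemma~\ref{shape}. If $s\leq2$, then $|\tau|\leq2$. If $n\leq n_0+1$, then no $\tau\supseteq(2,1)$ occurs. In that case, $\lambda[(i)]$ and $\lambda[(1^j)]$ with $i,j\geq2$ can both occur only when $i+j\leq5$. Hence the $c$-edges form rooted trees, and each of them either does not branch or is a subtree of $T_0$. Branching requires $s\geq2$ and $n\geq n_0$. It remains to study how edges for different lifts meet.

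\textbf{Case 1: $n\leq e+1$.} Let $c>c'$ be lifts. Suppose that $\lambda$ contains both the source of a $c$-edge and the source of a $c'$-edge. By Lemma~\ref{edge}(b), $\ell(\lambda)+w(\lambda)\geq e+4$, which contradicts \eqref{hook}. So all components are good, and edges for different lifts can meet only at a root $\mu$. If $\lambda\to_c\mu$ and $\nu\to_{c'}\mu$, then
\begin{equation}\label{mixed}
|\lambda|+|\nu|\geq2|\mu|+2(1+c-\ell(\mu))+2(1-c'-w(\mu))\geq2(c-c').
\end{equation}
Thus $c-c'=e$ and $n\geq e$, and $\mu$ has no third child. One of $|\lambda|,|\nu|$ equals $n$, and the other is at least $n-2$. Hence the component is a subtree of $T_1$. If $s=1$, then $n\leq e$ and the last inequality in \eqref{mixed} is strict, so there is no such root.

\textbf{Case 2: $n\geq e+2$.} Then $s\geq3$ and $d\leq1$. Since $n\leq n_0+1$, we have $s=3$ if $d=1$, and we have $r>s$ and $s\leq4$ if $d=0$. So $n\leq e+3-d$. By Lemma~\ref{edge}(b), the only lifts which have edges are $d$ and $d-e$, together with $e$ when $d=0$. Up to transposition, it is enough to consider an edge $\lambda\to_{d-e}\mu$. Let $u=|\lambda|-w(\lambda)$ be the number of nodes of $\lambda$ outside the first rows. By Lemma~\ref{edge}(b),
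\begin{equation}\label{rows}
(n-|\lambda|)+u+h\leq n+d-e-1\leq2.
\end{equation}
So $|\lambda|=n$ and $u\leq1$. In particular, one component of $\lambda$ is a row, and all contents in $\lambda$ are at least $-u$.

Suppose that $\lambda$ or $\mu$ is the source of a $d$-edge. This edge removes the last node of that row, which has content at least $s-h-1$. By Lemma~\ref{edge}(a), we get $s+d\leq u+h+1$. So $d=0$, $s=3$ and $u+h=2$. But then \eqref{rows} gives $r\geq e$, a contradiction.

If $d=0$, then $|\mu|\geq5$, because $h=2$ forces $s=4$. An endpoint of both an $e$-edge and a $(-e)$-edge would have at most four nodes. So $\mu$ is a root, $\lambda$ is a leaf, and $\mu$ has at most one further child. As $|\mu|\geq n-4$, the component is good and is a subtree of $T_1$.

Finally, suppose that $n<n_0$ and $s\geq2$. We have to exclude a root with children for two lifts. For $d\geq2$, this follows from \eqref{mixed}. For $d\leq1$, we have $s\leq3-d$, and so $n\leq e+2-d$. By the first inequality in \eqref{rows}, the root is $((r-1),(s-1))$ up to transposition, and $s=3-d$. If one node is added to each component, the sum of the contents is $n-2$, $r-2$, $s-2$ or $-2$. None of these equals $-d$ or $-d-e$.
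\end{proof}

\begin{Prop}\label{lower}
Suppose $r<e$. If $s\geq2$ and $n\geq n_0$, then $\B$ is of infinite type. If $s\geq3$ and $n\geq n_0+2$, then $\B$ is wild.
\end{Prop}

\begin{proof}
We use the four $d$-words \eqref{four}. Suppose that $\lambda[(2,1)]$ is a vertex of $\Gamma$. By Theorem~\ref{caps} and Lemma~\ref{occur}(a), its simple module occurs in the cell modules of the other three words. So $\B$ is wild, by Proposition~\ref{diamond}. Suppose instead that Proposition~\ref{upper} applies and that $\lambda[(2)]$ and $\lambda[(1,1)]$ are vertices. Then $\B$ is of infinite type, by Proposition~\ref{good} and Lemma~\ref{trees}(b).

Let $d=0$. If $r=s$, use the words with no $\times$ or $\circ$. If $r>s$, insert a $\circ$ just before the four letters, and a $\times$ after the next $r-s-1$ letters. By \eqref{size}, the sizes of the two components differ by $r-s$, and the sizes of the right components are as follows.
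\[\begin{array}{c|cccccc}
r-s&0&1&2&3&4&\geq5\\\hline
\tau=(2)&2&4&3&3&3&2\\
\tau=(1,1)&2&4&4&3&2&2\\
\tau=(2,1)&3&5&5&4&4&3
\end{array}\]
This gives exactly the stated bounds.

Let $d\geq1$. Thanks to Lemma~\ref{mono}, it suffices to show that $\B_{a,b}$ is of infinite type and $\B_{a+1,b+1}$ is wild, whenever $a,b\geq2$, $a+b=n_0$, and the ranks in question are less than $e$.

Suppose $n_0=2d+4$. Write $a=2+i+2j$ and $b=2+i+2k$ with $i\in\{0,1\}$, so that $i+j+k=d$. Insert $k$ crosses just before the four letters, $i$ crosses in their middle, and $j$ crosses just after them. Then $\lambda[(2)]$ and $\lambda[(1,1)]$ are bipartitions of $(a,b)$, and $\lambda[(2,1)]$ is a bipartition of $(a+1,b+1)$.

Suppose $n_0=e$ and $d\geq2$. Choose a pair $\gamma$ of hooks of sizes $a-1$ and $b-1$ with $\ell(\gamma)=d$. Then $w(\gamma)=e-d$. Let $\alpha$ (resp., $\beta$) be obtained by adding a node to both first rows (resp., both first columns), and let $\lambda=\alpha\cup\beta$. Then
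\[\lambda\to_d\alpha\to_{d-e}\gamma,\qquad \lambda\to_{d-e}\beta\to_d\gamma.\]
So the component of $\gamma$ for $\B_{a,b}$ branches. For $\B_{a+1,b+1}$, Lemma~\ref{occur} shows that $D^\lambda$ occurs in $\Delta(\alpha)$, $\Delta(\beta)$ and $\Delta(\gamma)$. Hence Proposition~\ref{diamond} applies.
\end{proof}

We turn to the case $r\geq e$. Recall from \cite{EN} that $\HH_r$ is of finite type for $r<2e$ and wild for $r\geq2e$. A block of weight one consists of the partitions $\alpha^1,\dots,\alpha^e$ obtained by adding a rim $e$-hook to a core $\theta$, in the order of increasing leg length. Its simple modules are $D_1,\dots,D_{e-1}$. The module $D_j$ occurs once in each of the Specht modules for $\alpha^j$ and $\alpha^{j+1}$, and in no others.

The basic algebra $Z$ of such a block is the Brauer tree algebra of a line with $e-1$ edges and no exceptional vertex. We write $\eps_j,P_j,S_j$ for its primitive idempotents, indecomposable projectives and simple modules. Lemma~\ref{local}, applied to $\eps_1\otimes\eps_1$ and $\eps_2\otimes\eps_2$, shows that $Z\otimes Z$ is wild. So,
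\begin{equation}\label{hecke}
\text{$\HH_{r,s}$ is of finite type if $r<2e$ and $s<e$, and is wild otherwise.}
\end{equation}

\begin{Lemma}\label{abacus}
Suppose $|\theta|<e$, and let $i$ be a residue modulo $e$.
\begin{enumerate}
\item If $\theta$ has a removable $i$-node, then each $\alpha^j$ has exactly one removable $i$-node and no addable $i$-node. Removing these nodes gives a block $\beta^1,\dots,\beta^e$ of weight one, in the same order.
\item If $\theta$ has an addable $i$-node, then no $\alpha^j$ has a removable $i$-node.
\item Otherwise, there is a $j$ such that $\alpha^j$ and $\alpha^{j+1}$ each have one addable and one removable $i$-node, while the other members have none. Removing (resp., adding) this node gives the same core for $\alpha^j$ and for $\alpha^{j+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On the abacus, each $\alpha^j$ is obtained by sliding the last bead of one runner down by one step. The order is that of the positions of these beads. Consider the two adjacent runners which account for the residue $i$. In (a), the right runner has exactly one more bead, since $|\theta|<e$. In (b), it has fewer beads. In (c), the two numbers are equal, so the two last beads are in consecutive positions. The statements follow by inspection.
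\end{proof}

In case (c), we call the pair $(\theta,i)$ \emph{interior} if $2\leq j\leq e-2$, and \emph{terminal} otherwise. For example, $(\emptyset,i)$ is terminal for $i\equiv\pm1$ and interior for $i\not\equiv0,\pm1$. If $e\geq4$, then $((1),-2)$ is interior, with members $(e-1,2)$ and $(e-2,2,1)$. For $2\leq k<e$, the pair $((k),0)$ is terminal, with members $(k,2,1^{e-2})$ and $(k,1^e)$. By transposition, so is $((1^k),0)$.

\begin{Lemma}\label{weightone}
Suppose $e\leq r<2e$ and $s<e$. Let $\theta$ be a partition of $r-e$. Let $\sigma$ be a partition of $s$ with a removable node $x$, and put $i=-d-\ct(x)$. If $\theta$ has a removable $i$-node or $(\theta,i)$ is interior, then $\B$ is wild. If $(\theta,i)$ is terminal, then $\B$ is of infinite type.
\end{Lemma}

\begin{proof}
We omit the right components, which are $\sigma$ in layer $0$ and $\sigma\setminus x$ in layer $1$. Removing an $i$-node gives an edge of $\Gamma$, so Lemma~\ref{occur}(a) applies.

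In case (a) of Lemma~\ref{abacus}, $D_1$ occurs in $\Delta(\alpha^2)$, $\Delta(\beta^1)$ and $\Delta(\beta^2)$, and $\beta^1\not\subseteq\alpha^2$. Let $D'$ be the simple module of layer $1$ which occurs in $\Delta(\beta^2)$ and $\Delta(\beta^3)$. Then Proposition~\ref{separate}(a) applies to $\alpha^2$ and $\beta^1$.

In case (c), let $\beta$ be the core obtained by removing the $i$-node. It is contained in no member other than $\alpha^j,\alpha^{j+1}$. Reversing the numbering if necessary, we assume $j\geq2$. Then the first part of Proposition~\ref{separate} applies to $\alpha^{j-1}$, $\beta$ and $D_{j-1}$. If $j\leq e-2$, then (b) holds with $D'=D_{j+1}$.
\end{proof}

The following lemma deals with the components that remain.

\begin{Lemma}\label{ends}
Suppose $s<e$. Let $\mathfrak b$ be a block of weight one of $\HH_{r-f,s-f}$. Let $\mathcal C$ be the component of $\Gamma$ that contains it, and let $A$ be the corresponding direct factor of $\B$.
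\begin{enumerate}
\item Suppose that $f=0$ and $\mathcal C=\mathfrak b\cup\{\mu\}$ for a core $\mu$ of positive layer. Suppose that the $\mathfrak b$-component of the restriction of $\Delta(\mu)$ to $\HH_{r,s}$ is the projective cover of $D_1$ or of $D_{e-1}$. Then $A$ is not wild.
\item Suppose that $f=1$ and $\mathcal C=\mathfrak b\cup\{\gamma\}$ for a core $\gamma$ of layer $0$. Suppose that $\gamma$ is joined to the two members at one end of $\mathfrak b$, and contains no other member. Then $A$ is not wild.
\item Suppose that $f=1$ and $\mathcal C=\mathfrak b\cup\{\gamma,\gamma'\}$, where $\gamma$ and $\gamma'$ are as in (b) and belong to opposite ends. Then $A$ is tame if $e\geq5$, and wild if $e=3,4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
See section~\ref{app2}.
\end{proof}

\begin{Theorem}\label{main}
Let $\B_{r,s}$ be defined over an algebraically closed field, with $3\leq e\leq\infty$ and $r\geq s\geq1$. If $\delta$ is not integral, then $\B_{r,s}$ is of finite type when $r<2e$ and $s<e$, and it is wild otherwise. Suppose that $\delta$ is integral, normalized so that $\delta=[d]$ with $0\leq d\leq e/2$.
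\begin{enumerate}
\item Suppose $r<e$, and let $n_0$ be given by \eqref{n0}. Then $\B_{r,s}$ is
\begin{itemize}
\item of finite type if $s=1$ or $r+s<n_0$;
\item wild if $s\geq3$ and $r+s\geq n_0+2$;
\item tame in all other cases.
\end{itemize}
\item Suppose $r\geq e$. Then $\B_{r,s}$ is wild, with the following exceptions.
\begin{itemize}
\item It is of finite type if $d=0$ and $(r,s)=(e,1)$.
\item It is tame if $d=1$ and $(r,s)$ is $(e,1)$ or $(e+1,1)$.
\item It is tame if $d=0$ and $(r,s)$ is $(e,2)$, or $(e+2,1)$, or $(e+3,1)$ with $e\geq4$, or $(e+1,2)$ with $e\geq5$.
\end{itemize}
\end{enumerate}
\end{Theorem}

\begin{proof}
The non-integral case follows from (P4) and \eqref{hecke}. Part (a) follows from Propositions~\ref{good}, \ref{upper} and~\ref{lower}, together with Lemma~\ref{trees}. For (b), we may assume $r<2e$ and $s<e$, by \eqref{hecke}.

\textbf{Step 1: the wild cases.} If $d\geq2$, then $(\emptyset,-d)$ is interior. So $\B_{e,1}$ is wild by Lemma~\ref{weightone}, and Lemma~\ref{mono} completes this case.

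Let $d=1$. Lemma~\ref{weightone} with $\theta=(1,1)$ shows that $\B_{e+2,1}$ is wild. For $\B_{e,2}$, let $D$ be the common factor of the cell modules for $\alpha=((e),(2))$ and $\alpha'=((e-1,1),(2))$. We have
\[\alpha'\to_{1-e}\beta:=((e-2,1),(1))\to_1\gamma:=((e-2),\emptyset),\]
and $\beta\not\subseteq\alpha$. By Lemma~\ref{occur}, $D$ occurs in $\Delta(\beta)$ and $\Delta(\gamma)$. So $\B_{e,2}$ is wild, by Proposition~\ref{separate}(a) with $D'=D^\gamma$. Thanks to Lemma~\ref{mono}, only $(e,1)$ and $(e+1,1)$ remain.

Let $d=0$. Lemma~\ref{weightone} gives wildness in the following cases.
\[\begin{array}{l|l|l|c}
(r,s)&\theta&\sigma&i\\\hline
r=e+1,\ s=1&(1)&(1)&0\\
r\geq e+4,\ s=1&(r-e-2,2)&(1)&0\\
r\geq e+2,\ s\geq2&(r-e-1,1)&(2,1^{s-2})&-1\\
r\leq e+1,\ s\geq3&\emptyset\text{ or }(1)&(3,1^{s-3})&-2
\end{array}\]
In the last row, $e>s\geq3$. Only $(e,1)$, $(e+2,1)$, $(e+3,1)$, $(e,2)$ and $(e+1,2)$ remain. Note that $r<2e$ excludes $(e+3,1)$ when $e=3$.

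\textbf{Step 2: the remaining cases with $s=1$.} Here an edge removes a node of residue $i=-d$ from the left component. If a core has two addable (resp., removable) $i$-nodes, then adding (resp., removing) one of them does not give a core. So a component that consists of cores has at most two vertices, and it is of finite type. A component that consists of a single Hecke block is Morita equivalent to that block, by (P1). The cores $\theta$ of the blocks of weight one are as follows.
\[\begin{array}{c|c|l|l}
d&r&\text{layer }0&\text{layer }1\\\hline
1&e&\emptyset^{\,*}&\\
1&e+1&(1)&\emptyset^{\,*}\\
0&e&\emptyset&\\
0&e+2&(2)^*,\ (1^2)^*&(1)\\
0&e+3&(3)^*,\ (1^3)^*,\ (2,1)&(2)^*,\ (1^2)^*
\end{array}\]
A star indicates that $(\theta,i)$ is terminal. By Lemma~\ref{abacus}(a)--(b), no edge leaves an unstarred block. By Lemma~\ref{abacus}(c) and (P2), the starred blocks satisfy the hypothesis of Lemma~\ref{ends}(a) in layer $0$, and that of Lemma~\ref{ends}(b) in layer $1$. So none of these five algebras is wild, and the third is of finite type. The other four are of infinite type, by Lemmas~\ref{weightone} and~\ref{mono}.

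\textbf{Step 3: $d=0$, $s=2$ and $r\in\{e,e+1\}$.} By Lemma~\ref{shape}, each vertex is the source of at most one edge for each lift. A vertex without caps is the target of at most one edge for that lift. A component which consists of cores and has only $0$-edges is good and is a subtree of $T_0$. We list the other components up to transposition, using Lemma~\ref{edge}. The only lifts with edges are $0$ and $\pm e$.

Let $r=e$, and put $\mu=((e-1),(1))$. The only $(-e)$-edge is $((e),(2))\to\mu$. Up to transposition, the only $0$-edge at a non-core is $((e-1,1),(2))\to\mu$. The vertex $\mu$ has no other edges, and Lemma~\ref{ends}(a) applies by (P2). So $\B$ is not wild. It is of infinite type by Lemma~\ref{weightone}, since $(\emptyset,-1)$ is terminal.

Let $r=e+1$, and put $\mu=((e-1),\emptyset)$ and $\gamma=((e,1),(2))$. The $(-e)$-edges and, up to transposition, the $0$-edges at non-cores are
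\begin{align*}
((e+1),(2))&\to_{-e}\mu,&\gamma&\to_{-e}((e-1,1),(1)),\\
((e-1,2),(2))&\to_0\mu,&\gamma&\to_0((e),(1)).
\end{align*}
So the component of $\mu$ consists of $\mu$ and one block $\mathfrak b$ of layer $0$. As an $\HH_{e+1}$-module, $\Delta(\mu)$ is induced from the semisimple algebra $\HH_{e-1}$, and hence is projective. By the restriction rule in \cite{Ha}, its part with right component $(2)$ has Specht factors $(e+1)$, $(e,1)$ and $(e-1,2)$. Since $(e,1)$ is a core, Lemma~\ref{ends}(a) applies. The component of $\gamma$ consists of $\gamma$, its transpose, and the block of hooks in layer $1$. Now Lemma~\ref{ends}(c) completes the proof.
\end{proof}

\section{Appendix}

We use the tameness of clans, also known as bunches of semichains, in the following form.

\begin{Theorem}\label{clan}\cite{NR,Bo,CB}
Consider finitely many vector spaces, each with two flags of fixed lengths. Suppose that, according to a fixed pattern, each factor of each flag either carries no further structure, or is decomposed as a direct sum of two subspaces, or is identified by an isomorphism with exactly one other factor. The classification of such systems is a problem of finite or tame type.
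\end{Theorem}

In each application, a module is recovered from such a system by linear algebra, compatibly with direct sums. The construction can be carried out over a rational function field. So one-parameter families of systems give one-parameter families of modules. Any further relation holds either for finitely many or for almost all members of a family. Hence the algebra in question is not wild.

We also use the following observation. Fix a vector space $W$ and $\zeta\in\End(W)$.
\begin{itemize}
\item[($*$)] A pair of maps $y:W\to V$ and $x:V\to W$ with $xy=\zeta$ is determined by the subspaces $\ker y$ and $\im x$ of $W$, up to an isomorphism of $V$ and a summand of $V$ on which both maps are zero.
\end{itemize}
Indeed, $\im y\cong W/\ker y$, and $\zeta$ prescribes $x$ on it. We can choose a complement of $\im y$ which is the sum of a subspace of $\ker x$ and a subspace that maps isomorphically onto any given complement of $\im\zeta$ in $\im x$.

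Two subspaces $U_1,U_2\subseteq W$ amount to the flag $U_1\cap U_2\subseteq U_1+U_2$, together with a decomposition of its middle factor.

\subsection{Proof of Lemma~\ref{trees}(c)}\label{app1}
The algebra of a subtree is a corner, so it suffices to treat $T_0$ and $T_1$. If an indecomposable projective module is injective, then its socle kills all other indecomposable modules. Call a vertex a \emph{node} if all paths of length two through it are zero. At a node, we can split the vector space of a module into its radical part and a complement. In this way, every module comes from a module for the algebra in which the node is replaced by a source and a sink.

For $A(T_0)$, the projective modules at $1$ and $4$ have simple socles and are injective. Modulo these socles, the vertices $0,2,3$ are nodes. Splitting them gives an algebra with arrows
\[i'\to1\to i''\quad(i=0,2,3),\qquad 2'\to4\to2''.\]
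The two paths from $2'$ to $2''$ agree up to sign. The other relations say that the five paths of length two which start at $0'$ or end at $0''$ are zero. The only cycle of the underlying graph is the commutative square, so the algebra is strongly simply connected. By \cite{BPS}, such an algebra is not wild if its Tits form is non-negative on non-negative vectors. Let $a_i,b_i,z_1,z_4$ be the coordinates at $i',i'',1,4$. The Tits form is
\begin{align*}
&z_1^2+z_4^2+\sum_{i}\bigl(a_i^2+b_i^2-z_1a_i-z_1b_i\bigr)-z_4(a_2+b_2)\\
&\qquad+a_2b_2+a_0(b_0+b_2+b_3)+b_0(a_2+a_3)\\
={}&\Bigl(z_4-\frac{a_2+b_2}2\Bigr)^2+\Bigl(a_3-\frac{z_1-b_0}2\Bigr)^2+\Bigl(b_3-\frac{z_1-a_0}2\Bigr)^2\\
&\qquad+\frac12\Bigl(a_2+b_2-z_1+\frac{a_0+b_0}2\Bigr)^2+\frac14(a_2-b_2-a_0+b_0)^2+\frac38(a_0^2+b_0^2)+\frac54a_0b_0.
\end{align*}
This proves the result for $T_0$.

Let $A'$ be the corner of $A(T_1)$ at $0,1,2,3$. The only relation that involves the vertex $4$ is $y_4x_4=0$. By ($*$), we have to classify the $A'$-modules $M$ with two subspaces of $M_0:=\eps_0M$. The projective $A'$-module $P$ at the vertex $1$ is injective, and $\dim\eps_0P=1$. Let $S$ be the simple module at $0$. Write $M=P^a\oplus S^b\oplus N$, where $N$ has no summand $P$ or $S$, and put
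\[\overline M=S^a\oplus S^b\oplus N.\]
Then $\overline M_0=M_0$, and the socle of $P$ kills $\overline M$. So $0,2,3$ are nodes for $\overline M$. Let $I\subseteq K\subseteq\overline M_0$ be the image of the incoming arrow and the kernel of the outgoing arrow. These two subspaces coincide on $N$. Hence $K/I=\kappa^a\oplus\kappa^b$ comes with a decomposition.

We claim that an automorphism of $\overline M$ which preserves this decomposition agrees on $M_0$ with an automorphism of $M$. Since $P$ is the injective module at $1$, the homomorphisms $N\to P$ correspond to the linear forms on $N_1$. So they induce on $N_0$ all linear forms which vanish on $K\cap N_0$. These are the maps induced by the homomorphisms $N\to S$. The dual statement holds for $P\to N$ and $S\to N$. Replacing the off-diagonal components of the automorphism accordingly proves the claim.

It remains to classify the modules $\overline M$, together with a decomposition of $K/I$ and two subspaces of $\overline M_0$. Split the nodes $2$ and $3$. Let $V'$ (resp., $V''$) be the direct sum of the two source (resp., sink) spaces. We get maps
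\[p':V'\to\overline M_1,\quad p'':\overline M_1\to V'',\quad x:\overline M_0\to\overline M_1,\quad y:\overline M_1\to\overline M_0,\]
with $p''x=0$, $yp'=0$ and $xy=0$. Use the following flags.
\begin{itemize}
\item On $\overline M_0$, take $I\subseteq K$ and the flag of the two subspaces.
\item On $\overline M_1$, take $\im x\subseteq\ker p''$ and $\im p'\subseteq\ker y$.
\item On $V'$ (resp., $V''$), take $\ker p'$ (resp., $\im p''$), and the trivial flag with its decomposition.
\end{itemize}
Each of the four maps is an identification of its coimage with its image, and no factor is used twice. So Theorem~\ref{clan} applies. \qed

\subsection{Proof of Lemma~\ref{ends}}\label{app2}
Put $m=e-1$. We need the following result.

\begin{Lemma}\label{line}
The classification of $Z$-modules $M$ with two subspaces of $\eps_1M$ is not wild. If $m\geq4$, this remains true with two further subspaces of $\eps_mM$.
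\end{Lemma}

\begin{proof}
The non-projective indecomposable $Z$-modules are zigzag strings, supported on intervals. So the indecomposable modules which are nonzero at $1$ are $P_1$, $P_2$, $S_1$, and the strings $X_j,Y_j$ supported on $[1,j]$, $2\leq j\leq m$. Here $S_1$ lies in the head of $X_j$ and in the socle of $Y_j$. Except for $P_1$, they are one-dimensional at $1$.

Consider the homomorphisms which are nonzero at $1$. The $X_j$ are representations of one quiver of type $A$, and they are nonzero at one of its ends. So these homomorphisms order them linearly, and the same holds for the $Y_j$. Each $X_j$ maps in this way to $S_1$ and to the injective module $P_2$. Dually, both of these map to each $Y_j$. The generator of $P_1$ can be sent to any vector at $1$, and its socle is then sent to zero unless the target is $P_1$. Dually, any vector at $1$ can be sent to the socle of $P_1$.

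Hence a decomposition of $M$ gives a flag on $\eps_1M$. From the top, its factors are the multiplicity spaces of
\[P_1,\quad\text{the }X_j,\quad S_1\text{ and }P_2\text{ together},\quad\text{the }Y_j,\quad P_1.\]
The middle factor is decomposed, and the two outer factors are identified. Every automorphism of this structure is induced by an automorphism of $M$. The two subspaces give the second flag, and Theorem~\ref{clan} applies.

If $m\geq4$, then only $X_m$ and $Y_m$ are nonzero at both $1$ and $m$. The maps between them can be chosen to factor through $S_1$ or $S_m$. So the maps between different summands that are used at one end vanish at the other end. We identify the factors for $X_m$ and $Y_m$ in the two flags, and apply Theorem~\ref{clan} again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ends}]
(a) Let $P$ be the $\mathfrak b$-component of $\Delta(\mu)$. We may assume that it is the projective cover of $D_1$. Let $\varphi$ be a primitive idempotent for $D^\mu$. Since $\mu$ is the only vertex of $\mathcal C$ of positive layer, we have $A\varphi\cong\Delta(\mu)$, $\varphi A\varphi=\kappa$ and $J_1\cap A=A\varphi A$.

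We claim that $P$ does not lie in the radical of $\Delta(\mu)$. Otherwise $J_1$ kills $P$. Write $z=z_0+z_1$ with $z_0\in\HH_{r,s}$ and $z_1\in J_1$. Then $z_0$, which is central in $\HH_{r,s}$, acts on $P$ as a scalar. Lift $P$ to $\mathcal O$. There $z_0$ has the two eigenvalues $z(\alpha^1)$ and $z(\alpha^2)$. The two rim $e$-hooks start at contents $a,a'$ with $a\not\equiv a'\pmod e$. By (P3), the difference of the eigenvalues is a unit times $[e][a-a']$, which is a uniformizer. So $(z_0-z(\alpha^1))/(z(\alpha^2)-z(\alpha^1))$ is a non-trivial idempotent endomorphism of the lift. This is impossible, since $P$ is indecomposable.

Let $\eps\in\mathfrak b$ be an idempotent with $\eps\mathfrak b\eps=Z$. Then $\eps A\varphi\cong P_1$ is generated over $Z$ by an element $x\in\eps_1A\varphi$. Similarly, $\varphi A\eps$ is generated by an element $y\in\varphi A\eps_1$. By the claim, we can choose them so that $yx=\varphi$. Moreover, $\eps A\eps$ is spanned by the image of $Z$ and by $\eps A\varphi A\eps$, and $A\eps\oplus A\varphi$ is a projective generator. So an $A$-module $X$ is determined by the $Z$-module $\eps X$, together with the decomposition $\eps_1X=\im x\oplus\ker y$. Now use Lemma~\ref{line}.

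(b)--(c) Replace $A$ by its basic algebra. Let $\eps$ be the sum of the idempotents of layer $1$, and let $\varphi,\varphi'$ be those of $\gamma,\gamma'$. We may assume that $\gamma$ belongs to the first two members of $\mathfrak b$. Since $A\cap J_2=0$, (P1) shows that $\eps A\eps\cong Z$ and that $\eps A\varphi$ is projective over $Z$. By Lemma~\ref{occur}(a) and (P2), $D^\gamma$ occurs once in the cell module of each of the first two members, and not in those of the other members. Comparing composition factors, we get $\eps A\varphi\cong P_1$. The same holds on the right, and similarly for $\varphi'$ with $P_m$.

The algebra $A/A\eps A$ is a product of copies of $\kappa$. So $A$ is generated by $Z$, the idempotents $\varphi,\varphi'$, and arrows
\[x\in\eps_1A\varphi,\quad y\in\varphi A\eps_1,\quad x'\in\eps_mA\varphi',\quad y'\in\varphi'A\eps_m,\]
where the primed elements are absent in (b). We have $xy=\zeta$ and $x'y'=\zeta'$ for some elements $\zeta,\zeta'$ in the radicals of $\eps_1Z\eps_1$ and $\eps_mZ\eps_m$. The algebra defined by these relations is spanned by $\varphi$, $\varphi'$ and the spaces $aZb$ with $a\in\{\eps,y,y'\}$ and $b\in\{\eps,x,x'\}$. The Cartan matrix of $A$ gives the same total dimension. So these relations define $A$. By ($*$) and Lemma~\ref{line}, $A$ is not wild in (b), nor in (c) when $e\geq5$.

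For the remaining assertions of (c), take a representation
\[W_4\longrightarrow W_1\oplus W_2\longrightarrow W_3\]
of a quiver of type $\widetilde A_3$, in which the second map is surjective. Define an $A$-module $X$ by
\[\eps X=(P_2\otimes W_1)\oplus(S_1\otimes W_2),\qquad\varphi X=W_3\oplus W_4,\qquad\varphi'X=\eps_mX.\]
Then $\eps_1X=W_1\oplus W_2$, and $\zeta$ acts on it as zero. Let $x$ and $y$ be the two given maps, with $x(W_3)=0$, and put $y'=1$ and $x'=\zeta'$. There are no nonzero homomorphisms between $P_2$ and $S_1$. Also $W_3=\im y$ and $W_4=\varphi X/\im y$. So a homomorphism between two such modules induces a homomorphism of the given representations, and an endomorphism which induces zero is nilpotent. Hence this exact functor preserves indecomposability and non-isomorphism, and $A$ is of infinite type.

If $e\leq4$, there is a vector $\xi\in\eps_mP_2$ which does not lie in $\zeta'P_2$. Given a further map $\iota:W_5\to W_1$, put $\varphi'X=\eps_mX\oplus W_5$, and let $x'$ send $w\in W_5$ to $\xi\otimes\iota(w)$. We recover $W_5$ as $\varphi'X/\im y'$, and we recover $\iota$ from $x'$ modulo $\zeta'X$. So the same argument applies to the quiver $\widetilde A_3$ with one additional vertex attached. This quiver is wild, and the surjectivity condition excludes only one of its indecomposable representations. Hence $A$ is wild.
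\end{proof}

\begin{thebibliography}{99}
\bibitem{AJS} H.~H. Andersen, J.~C. Jantzen and W.~Soergel, Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$, \emph{Ast\'erisque} \textbf{220} (1994).
\bibitem{AST} H.~H. Andersen, C.~Stroppel and D.~Tubbenhauer, Semisimplicity of Hecke and (walled) Brauer algebras, \emph{J. Aust. Math. Soc.} \textbf{103} (2017).
\bibitem{Ar} S.~Ariki, Hecke algebras of classical type and their representation type, \emph{Proc. London Math. Soc.} \textbf{91} (2005).
\bibitem{Bo} V.~M. Bondarenko, Representations of bundles of semichained sets and their applications, \emph{St. Petersburg Math. J.} \textbf{3} (1992).
\bibitem{BD} V.~M. Bondarenko and Yu.~A. Drozd, Representation type of finite groups, \emph{Zap. Nauchn. Sem. LOMI} \textbf{71} (1977).
\bibitem{Br} J.~Brundan, Representations of the oriented skein category, arXiv:1712.08953.
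\bibitem{BS} J.~Brundan and C.~Stroppel, Gradings on walled Brauer algebras and Khovanov's arc algebra, \emph{Adv. Math.} \textbf{231} (2012).
\bibitem{BPS} T.~Br\"ustle, J.~A. de la Pe\~na and A.~Skowro\'nski, Tame algebras and Tits quadratic forms, \emph{Adv. Math.} \textbf{226} (2011).
\bibitem{CD} A.~Cox and M.~De Visscher, Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra, \emph{J. Algebra} \textbf{340} (2011).
\bibitem{CDDM} A.~Cox, M.~De Visscher, S.~Doty and P.~Martin, On the blocks of the walled Brauer algebra, \emph{J. Algebra} \textbf{320} (2008).
\bibitem{CB} W.~Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, \emph{J. London Math. Soc.} \textbf{40} (1989).
\bibitem{DEMN} S.~Doty, K.~Erdmann, S.~Martin and D.~K. Nakano, Representation type of Schur algebras, \emph{Math. Z.} \textbf{232} (1999).
\bibitem{Dr} Yu.~A. Drozd, Tame and wild matrix problems, in: \emph{Representation Theory II}, Lecture Notes in Math. \textbf{832}, Springer, 1980.
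\bibitem{En} J.~Enyang, Cellular bases of the two-parameter version of the centraliser algebra for the mixed tensor representations of the quantum general linear group, \emph{RIMS K\=oky\=uroku} \textbf{1310} (2003).
\bibitem{EN} K.~Erdmann and D.~K. Nakano, Representation type of Hecke algebras of type $A$, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002).
\bibitem{GL} J.~J. Graham and G.~I. Lehrer, Cellular algebras, \emph{Invent. Math.} \textbf{123} (1996).
\bibitem{Ha} T.~Halverson, Characters of the centralizer algebras of mixed tensor representations of $GL(r,\mathbb C)$ and the quantum group $U_q(gl(r,\mathbb C))$, \emph{Pacific J. Math.} \textbf{174} (1996).
\bibitem{JM} G.~James and A.~Mathas, A $q$-analogue of the Jantzen--Schaper theorem, \emph{Proc. London Math. Soc.} \textbf{74} (1997).
\bibitem{KM} M.~Kosuda and J.~Murakami, Centralizer algebras of the mixed tensor representations of quantum group $U_q(gl(n,\mathbb C))$, \emph{Os
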